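\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\introthm}[2]{\medskip\noindent{\bf Theorem #1.} {\it #2}\medskip}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\rn}{\mathbb R}
\newcommand{\cn}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\la}{\mathfrak a}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
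\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}

\begin{document}

\title[Harmonic morphisms and solvable Lie groups]
{Harmonic morphisms and solvable Lie groups:\\ two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two principal results of Gudmundsson and
Svensson on harmonic morphisms from solvable Lie groups. The first,
completed by Burstall, is the existence of complex-valued solutions on
irreducible symmetric spaces. We reduce it to the vanishing of the trace
of a commutator. The second states that a $3$-dimensional centerless
solvable Lie group carrying a local conformal foliation by geodesics has
constant curvature. We derive it from one observation about a field of
null lines.
\end{abstract}

\maketitle

\section{Introduction}

Away from its critical points, a complex-valued harmonic morphism slices
its domain into minimal submanifolds of codimension two \cite{BE}. Such a
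function must satisfy more equations than there are unknowns, so even the
local existence of a non-constant solution restricts the metric. The book
\cite{BW} is the standard account of the subject.

Both existence and non-existence occur among solvable Lie groups. Baird
and Wood \cite{BW1} found that $Nil$ has a global solution, whereas $Sol$
has no local ones. Gudmundsson and Svensson \cite{GS} extended both
findings. They gave two constructions of solutions and, combining these
with their earlier work, proved the following statement for all spaces
other than $G_2/\mathbf{SO}(4)$ and its dual. Burstall \cite{Bur} settled
the remaining case.

\introthm{\ref{thm:existence}}{Every point of an irreducible Riemannian
symmetric space $M$ of dimension at least $2$ has a neighbourhood $U$ with
a submersive harmonic morphism $U\to\cn$. For $M$ of non-compact type one
can take $U=M$.}

In the opposite direction they proved a rigidity result, Theorem 13.6 of
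\cite{GS}. It places $Sol$ in a continuous family of groups without
solutions.

\introthm{\ref{thm:rigidity}}{Let $G$ be a connected $3$-dimensional Lie
group with a left-invariant metric, whose Lie algebra is solvable and
centerless. If some non-empty open subset of $G$ carries a conformal
foliation by geodesics, then the sectional curvature of $G$ is constant.}

The purpose of this paper is to simplify the proofs of both theorems. The
two arguments are independent, and neither assumes any result of
\cite{GS} or \cite{Bur}.

The shortest proof of Theorem \ref{thm:existence} known to us is that of
\cite{Bur}. For a simple root of multiplicity one it constructs a harmonic
Riemannian submersion onto a totally geodesic subspace of rank one. A root
reflection gives the harmonicity, and a result of Araki identifies the
subspace as a hyperbolic plane. Higher multiplicities are covered by the
second construction of \cite{GS}, which is proved by computing the mean
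curvature of fibres. We need none of these ingredients: one divergence
formula and the trace of one commutator suffice. The maps themselves are
not new. Burstall records the same formulae and suggests their direct
verification as an exercise, and our contribution is a short way of
carrying this out. Taking the trace of a commutator is a classical device
in the study of root strings. The passage to compact type is the duality
principle of \cite{GS1}, of which we include a proof.

The known proof of Theorem \ref{thm:rigidity}, see \cite{GS,GS3}, starts
from the theorem of Baird and Wood that a $3$-manifold of non-constant
curvature has at most two conformal foliations by geodesics. It then
compares the foliation with its translates, extends it to the whole group
and determines the structure constants. We keep the underlying idea, that
curvature forces left-invariance, but use neither the uniqueness theorem
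nor the extension argument. We observe instead that a null line orthogonal
to the leaves is parallel along the leaves and along itself. This yields
at once the curvature identity and the bracket relation that the proof
needs. The curvature identity is due to Baird and Wood, see
\cite[Section 10.6]{BW}. Arguments with such null distributions are
familiar from the Goldberg--Sachs theorem, see \cite{NT} for dimension
three.

\section{Harmonic Morphisms}

Throughout, the metric $\ip\cdot\cdot$, the Levi-Civita connection
$\nabla$ and the curvature $R$ are extended complex-multilinearly. For
complex-valued functions we write
$$\tau(\phi)=\Div\grad\phi\quad\text{and}\quad
\kappa(\phi,\psi)=\ip{\grad\phi}{\grad\psi}.$$

\begin{definition}
A \emph{harmonic morphism} is a map between Riemannian manifolds which
pulls local harmonic functions back to local harmonic functions.
\end{definition}

We use the characterization of Fuglede and Ishihara in the following form.

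\begin{theorem}\cite{Fug,Ish}
A smooth map $(\phi_1,\dots,\phi_k):M\to\rn^k$ is a harmonic morphism if
and only if $\tau(\phi_j)=0$ and
$\kappa(\phi_j,\phi_l)=\lambda^2\delta_{jl}$ for all $j,l$ and some
function $\lambda$. For $\phi:M\to\cn$ these conditions read
$\tau(\phi)=\kappa(\phi,\phi)=0$.
\end{theorem}

Thus a harmonic function $M\to\cn$ whose gradient is isotropic and nowhere
zero is a submersive harmonic morphism. All our Laplacians are computed
with the next formula.

\begin{lemma}\label{lem:div}
Let $G$ be a Lie group with Lie algebra $\g$ and a left-invariant metric.
If $\grad\phi=fW$ for a function $f$ and a left-invariant field
$W\in\g^\cn$, then
$$\tau(\phi)=W(f)-f\trace\ad_W.$$
\end{lemma}

\begin{proof}
For an orthonormal basis $\{E_j\}$ of $\g$ we have
$\ip{\nabla_WE_j}{E_j}=0$. Hence
$\Div W=\sum_j\ip{\nabla_{E_j}W}{E_j}=\sum_j\ip{[E_j,W]}{E_j}
=-\trace\ad_W$.
\end{proof}

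\section{The Two Constructions}

In this section we recover both constructions of \cite{GS} from Lemma
\ref{lem:div}. Only the second one is needed later.

\begin{example}
Let $G$ be simply connected and let $W\in\g^\cn$ be orthogonal to
$[\g,\g]$. Then $\ip W\cdot$ integrates to a homomorphism $\phi_W:G\to\cn$
with gradient $W$, so
$$\tau(\phi_W)=-\trace\ad_W,\qquad\kappa(\phi_W,\phi_{W'})=\ip W{W'}.$$
An isotropic space of such vectors with $\trace\ad_W=0$ therefore gives a
family of mutually orthogonal harmonic morphisms. This is Theorem 5.2 of
\cite{GS}. A non-zero choice of $W$ exists if $[\g,\g]$ has codimension at
least $3$. It also exists if $\g$ is nilpotent and $\dim\g\ge2$, since
then the traces vanish and the codimension is at least $2$.
\end{example}

Now let $S=NA$ be a simply connected Lie group with a left-invariant
metric and Lie algebra $\s=\n\oplus\la$, where $\n$ is a nilpotent ideal
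and $\la$ is Abelian. Assume that there is an orthogonal decomposition
$$\s=\la\oplus\bigoplus_\alpha\n_\alpha,\qquad
\n_\alpha=\{X\in\n\ |\ [H,X]=\alpha(H)X\text{ for all }H\in\la\},$$
indexed by linear forms $\alpha$ on $\la$, and fix $\beta$ with
$\n_\beta\perp[\n,\n]$. Let $H_\beta\in\la$ be the vector dual to $\beta$.
For $X\in\n_\beta^\cn$ define functions on $S$ by
$$\phi_X(na)=\ip X{\log n},\qquad\chi(na)=e^{\beta(\log a)}.$$

\begin{proposition}\label{prop:formulae}
These functions satisfy
\begin{align*}
\grad\phi_X&=\chi X,&\tau(\phi_X)&=0,\\
\grad\chi&=\chi H_\beta,&
\tau(\chi)&=\chi\,\bigl(\beta(H_\beta)-\trace\ad_{H_\beta}\bigr).
\end{align*}
\end{proposition}

\begin{proof}
As $X\perp[\n,\n]$, the map $n\mapsto\ip X{\log n}$ is a homomorphism
$N\to\cn$. For $Y\in\n$ we have $na\exp(tY)=n\exp(t\Ad_aY)a$, so
$$Y(\phi_X)=\ip X{\Ad_aY}=\chi\ip XY,\qquad Y(\chi)=0.$$
For $H\in\la$ we have $H(\phi_X)=0$ and $H(\chi)=\beta(H)\chi$. This gives
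the gradients. Lemma \ref{lem:div} gives the Laplacians, because
$X(\chi)=0$ and $\ad_X$ is nilpotent.
\end{proof}

For an orthonormal basis $X_1,\dots,X_k$ of $\n_\beta$, the map
$(\phi_{X_1},\dots,\phi_{X_k}):S\to\rn^k$ is therefore a harmonic
morphism. This is Theorem 12.1 of \cite{GS}, which covers in particular
the Damek--Ricci spaces.

\section{Symmetric Spaces}

We first recall the standard structure theory from
\cite[Chapter VI]{Hel}. Let $G/K$ be an irreducible symmetric space of
non-compact type, with Cartan involution $\theta$ and Cartan decomposition
$\g=\lk\oplus\p$. The metric is induced by a positive multiple $B$ of the
Killing form. For the inner product $(X,Y)=-B(X,\theta Y)$ on $\g$, the
adjoint of $\ad_{\theta X}$ is $-\ad_X$. A maximal Abelian subspace $\la$
of $\p$ gives an orthogonal decomposition of $\g$ into $\g_0$ and the root
spaces $\g_\alpha$, with $\g_0\cap\p=\la$ and
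$\theta\g_\alpha=\g_{-\alpha}$.

Put $\n=\bigoplus_{\alpha>0}\g_\alpha$. By the Iwasawa decomposition,
$S=NA$ acts simply transitively on $G/K$, and the orbit map has
differential $Y\mapsto(Y-\theta Y)/2$ at the identity. Hence $G/K$ is
isometric to $S$ with the left-invariant metric for which $\la\perp\n$ and
which equals $(\cdot,\cdot)$ on $\la$ and $\frac12(\cdot,\cdot)$ on $\n$.

Fix a simple root $\beta$, that is, a positive root which is not the sum
of two positive roots. Then $\g_\beta\perp[\n,\n]$, so Proposition
\ref{prop:formulae} applies with $\n_\beta=\g_\beta$.

\begin{lemma}\label{lem:trace}
If $\dim\g_\beta=1$, then $\chi$ is harmonic.
\end{lemma}

\begin{proof}
Let $X$ span $\g_\beta$ and let $\m$ be its orthogonal complement in $\n$,
which is the sum of the other positive root spaces. The trace of
$\ad_{H_\beta}$ on $\la\oplus\rn X$ is $\beta(H_\beta)$. By Proposition
\ref{prop:formulae} we must show that its trace on $\m$ is zero.

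We have $[X,\m]\subset[\n,\n]\subset\m$. For a positive root
$\alpha\ne\beta$, the form $\alpha-\beta$ is neither zero nor a negative
root, since $\beta$ is simple. Hence $[\theta X,\m]\subset\n$. In fact
$[\theta X,\m]\subset\m$, because
$$([\theta X,Y],X)=-(Y,[X,X])=0.$$
So $\ad_X$ and $\ad_{\theta X}$ both act on $\m$, and their commutator
$\ad_{[X,\theta X]}$ has trace zero there. Finally $[X,\theta X]$ lies in
$\g_0\cap\p=\la$, and it is a non-zero multiple of $H_\beta$ because
$B(H,[X,\theta X])=-\beta(H)(X,X)$ for all $H\in\la$.
\end{proof}

\begin{theorem}\label{thm:existence}
Every point of an irreducible Riemannian symmetric space $M$ of dimension
at least $2$ has a neighbourhood $U$ with a submersive harmonic morphism
$U\to\cn$. For $M$ of non-compact type one can take $U=M$.
\end{theorem}

\begin{proof}
Suppose that $M\cong S$ is of non-compact type. Choose a unit vector
$X\in\g_\beta$. If $\dim\g_\beta\ge2$, choose a unit vector $Y\in\g_\beta$
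orthogonal to $X$ and put $\phi=\phi_X+i\phi_Y$. Otherwise put
$Y=H_\beta/|H_\beta|$ and $\phi=\phi_X+i\chi/|H_\beta|$. In both cases
Proposition \ref{prop:formulae} and Lemma \ref{lem:trace} give
$$\tau(\phi)=0,\qquad\grad\phi=\chi\,(X+iY).$$
This gradient is isotropic and nowhere zero, as required.

Now let $M$ be of compact type, associated with $\lk\oplus i\p$, and let
$\phi$ be the solution just found on the dual space $G/K$. By
\cite[Chapter IV, Theorem 4.1]{Hel}, the metric of $G/K$ in normal
coordinates $x\in\p$ is
$$g_x(u,v)=B(P(x)u,P(x)v),\qquad
P(x)=\sum_{k\ge0}\frac{(\ad_x)^{2k}}{(2k+1)!}.$$
By the same theorem, the metric of $M$ in normal coordinates $ix\in i\p$
about any given point has the coefficients $g_{jl}(ix)$. The functions
$g_{jl}$ and $\phi$ are real analytic, so they extend holomorphically to a
neighbourhood of $0$ in $\p^\cn$. There they still satisfy
$$\sum_{j,l}\partial_j\bigl(\sqrt{\det g}\,g^{jl}\partial_l\phi\bigr)=0,
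\qquad\sum_{j,l}g^{jl}\,\partial_j\phi\,\partial_l\phi=0.$$
Evaluated at $ix$, these are, up to the factor $i^2$, the same two
equations for $\psi(x)=\phi(ix)$ and the metric of $M$. Since
$d\psi_0=i\,d\phi_0\ne0$, the function $\psi$ is a submersive harmonic
morphism near the given point.
\end{proof}

\section{3-dimensional Solvable Lie Groups}

Consider a foliation by curves of a Riemannian $3$-manifold. Choose a
local orthonormal frame $V,X,Y$ with $V$ tangent to the leaves, and put
$Z=X+iY$. The foliation is \emph{conformal} if the symmetric form
$\ip{\nabla_EF+\nabla_FE}V$ on $V^\perp$ is at each point a multiple of
the metric. This happens precisely when the form vanishes on $(Z,Z)$. A
conformal foliation by geodesics is thus characterized by
\begin{equation}\label{eq:foliation}
\nabla_VV=0\quad\text{and}\quad\ip{\nabla_ZZ}V=0.
\end{equation}

\begin{lemma}\label{lem:null}
For a conformal foliation by geodesics, $[V,Z]\in\cn Z$ and $\Ric(Z,Z)=0$.
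\end{lemma}

\begin{proof}
Differentiating $\ip ZZ=0$, $\ip VZ=0$ and $\ip VV=1$, and using
\eqref{eq:foliation}, we see that each of
$$\nabla_VZ,\qquad\nabla_ZZ,\qquad\nabla_ZV$$
is orthogonal to both $V$ and $Z$. The only such vectors are the multiples
of $Z$. Hence $[V,Z]\in\cn Z$, and $\nabla_V$ and $\nabla_Z$ preserve the
line bundle $\cn Z$. It follows that
$$R(V,Z)Z=\nabla_V\nabla_ZZ-\nabla_Z\nabla_VZ-\nabla_{[V,Z]}Z\in\cn Z.$$
Now $\Ric(Z,Z)$ is the sum of $\ip{R(E,Z)Z}E$ over $E=V,X,Y$. The first
term vanishes by the last formula, and the other two cancel because
$X=Z-iY$.
\end{proof}

\begin{theorem}\label{thm:rigidity}
Let $G$ be a connected $3$-dimensional Lie group with a left-invariant
metric, whose Lie algebra $\g$ is solvable and centerless. If some
non-empty open subset of $G$ carries a conformal foliation by geodesics,
then the sectional curvature of $G$ is constant.
\end{theorem}

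\begin{proof}
Einstein $3$-manifolds have constant curvature, so we may assume that
$\Ric$ is not a multiple of the metric. Then the non-singular conic
$\ip WW=0$ in the projective plane $P(\g^\cn)$ contains at most four
points with $\Ric(W,W)=0$. Choose $V$ and $Z$ on a connected open set. By
Lemma \ref{lem:null}, the line $\cn Z$, left-translated to the identity,
is always one of these points, so by continuity it is constant. We may
therefore take $V,X,Y$ to be left-invariant, and the lemma gives
$$[V,Z]=\mu Z\quad\text{for some }\mu\in\cn.$$

As $V$ is not central, $\mu\ne0$. So the plane $\h$ spanned by $X$ and $Y$
lies in $[\g,\g]$, and by solvability it equals $[\g,\g]$. Thus
$[Z,\bar Z]\in\h^\cn$, and the Jacobi identity gives
$$[V,[Z,\bar Z]]=(\mu+\bar\mu)[Z,\bar Z].$$
The eigenvalues of $\ad_V$ on $\h^\cn$ are $\mu$ and $\bar\mu$, and
neither equals $\mu+\bar\mu$. Hence $\h$ is Abelian.

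Identify $\h$ isometrically with $\cn$ by $X\mapsto1$ and $Y\mapsto-i$, so
that $\ad_V$ becomes multiplication by $\mu$. The universal cover of $G$
is then $\rn\times\cn$ with the product
$(t,z)(s,w)=(t+s,z+e^{\mu t}w)$ and the metric
$$dt^2+|e^{-\mu t}dz|^2=dt^2+e^{-2t\operatorname{Re}\mu}|dz|^2.$$
This is the Euclidean metric or a hyperbolic metric in horospherical
coordinates, of constant curvature $-(\operatorname{Re}\mu)^2$.
\end{proof}

We end with the family of groups without solutions found in \cite{GS}.

\begin{example}
For $\alpha>0$ let $G_\alpha$ be the simply connected group whose Lie
algebra is $\rn\ltimes\rn^2$, where a generator of $\rn$ acts with the
eigenvalues $\alpha$ and $-1$. This algebra is solvable and centerless,
and $G_1=Sol$. Given any left-invariant metric, let $T$ be a unit normal
to $\rn^2$ and let $L$ be the symmetric part of $\ad_T|_{\rn^2}$. Then
$$\det L\le\det(\ad_T|_{\rn^2})<0.$$
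The subgroup $\rn^2$ is a flat surface with shape operator $\pm L$. By the
Gauss equation, the sectional curvature of $G_\alpha$ on its tangent
planes is $-\det L>0$. As $G_\alpha$ is complete and non-compact, its
curvature cannot be constant.

By Theorem \ref{thm:rigidity}, no non-empty open subset of $G_\alpha$
carries a conformal foliation by geodesics. Near a regular point, the
fibres of a harmonic morphism from a $3$-manifold to a surface form such a
foliation \cite{BE,BW}. Every harmonic morphism from a connected open
subset of $G_\alpha$ to a surface is therefore constant.
\end{example}

\end{document}
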